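\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Theorem}{Theorem}

\newcommand{\W}{\mathbf{W}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Optimality of Transmit Beamforming for Robust MISO Channel
Secrecy: A Short Proof by Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Secrecy-rate maximization (SRM) is a basic transmit design problem in
physical-layer secrecy. For a multi-input single-output (MISO) link with
several multi-antenna eavesdroppers, Li and Ma proved that this nonconvex
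problem is solved exactly by a trace relaxation, and that its solution is
unique and of rank one whenever the optimal rate is positive. Their result
covers both perfect channel state information (CSI) and spherical CSI
errors. This paper gives one short proof for the two cases. A nearest-point
argument extracts from a transmit covariance a single beam with the same
worst-case gain at the intended receiver. Moving all the power to that beam
strictly improves the relaxed objective, unless the covariance was already
a full-power beam. The proof needs no duality, Karush-Kuhn-Tucker
conditions, $\mathcal S$-procedure or auxiliary power minimization. It
applies to any compact convex uncertainty set for the intended channel, and
to any compact uncertainty sets for the eavesdroppers.

\medskip
\noindent{\bfseries Index terms}--- Physical-layer secrecy, worst-case
robustness, rank-one optimality, convex projection.
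\end{abstract}

\section{Introduction}

Physical-layer secrecy, which goes back to Wyner~\cite{Wyner}, keeps a
message confidential by exploiting the difference between the channel of
the intended receiver and those of the eavesdroppers. A multi-antenna
transmitter can enlarge this difference by shaping its covariance, and the
search for the best covariance is the secrecy-rate maximization (SRM)
problem. When the intended receiver has one antenna, it is natural to
expect the best design to be a single beam. Under perfect channel state
information (CSI), this was confirmed in~\cite{KW} for one multi-antenna
eavesdropper and in~\cite{Zhang} for several one-antenna eavesdroppers.

Li and Ma~\cite{LM} settled the case of several multi-antenna
eavesdroppers, first with perfect CSI (their Theorem~1) and then with
spherical errors on all the channels (their Theorem~2). They showed that a
relaxation, solvable as a semidefinite program (SDP), has the same solution
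as the SRM problem, and that this solution is unique and of rank one. Their
proof passes through a secrecy-rate constrained (SRC) power minimization.
In the robust case, the constraints of that problem are turned into linear
matrix inequalities by the $\mathcal S$-procedure. The Karush-Kuhn-Tucker
(KKT) conditions then bound the rank of a matrix built from a dual
variable, and in turn the rank of the covariance. A further argument
carries the conclusion from SRC back to SRM. Lagrangian rank analyses of
this kind reappear in later variants of the problem~\cite{LM13,Chu,Khan},
while the explicit solution for one single-antenna eavesdropper
in~\cite{LP} takes the rank-one property from~\cite{LM}. We know of no
earlier proof of the robust theorem that avoids such an analysis.

The purpose of this paper is to prove the two theorems together, working on
the SRM problem itself. We combine two known ideas. The first is the
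replacement
\begin{equation}\label{eq:known}
\W \;\longmapsto\; \frac{\W\h\h^H\W}{\h^H\W\h},
\end{equation}
which lowers a covariance $\W$ in the semidefinite order and keeps its gain
on one known channel $\h$. It is a standard means of recovering rank-one
solutions in joint radar and communication design~\cite{Liu,Hua}, and it
has also been used in secrecy problems~\cite{Dong}. The second idea comes
from robust matched filtering: the filter matched to the weakest signal in
a convex set performs at least as well on every other signal in the
set~\cite{Poor,VP,KB}. Put together, they show that~\eqref{eq:known},
evaluated at the worst channel \emph{for the given $\W$}, keeps the
worst-case gain over the whole uncertainty set. This observation takes the
place of the entire dual analysis.

We should also credit~\cite{WES}, which proves the optimality of
beamforming for a compound channel with ellipsoidal uncertainty and no
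eavesdropper. From~\cite{LM} we retain the relaxation, the idea of scaling
up unused power, and the use of convexity to obtain uniqueness. These steps
are proved afresh below, and no result of~\cite{LM} is assumed.

Section~\ref{sec:background} sets up the problem, and
Section~\ref{sec:main} contains the whole proof.
Section~\ref{sec:further} recovers the SRC results and the SDP formulations
of~\cite{LM}, on which the proof does not depend.
Section~\ref{sec:conclusion} closes with a discussion.

Throughout, $(\cdot)^H$ is the conjugate transpose, $\|\cdot\|$ and
$\|\cdot\|_F$ are the Euclidean and Frobenius norms, and $\V\preceq\W$
means that $\W-\V$ is Hermitian positive semidefinite. We write $\W^{1/2}$
for the positive semidefinite square root, $\otimes$ for the Kronecker
product, and ${\rm vec}(\cdot)$ for column stacking. Logarithms are to
base~2.

\section{Background and Problem Statement}\label{sec:background}

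\subsection{The Secrecy-Rate Problem Formulation}

A transmitter, Alice, has $N_t$ antennas and a power budget $P>0$. She
chooses her covariance from the compact convex set
\[
\F=\{\,\W\succeq\zero \mid \Tr(\W)\le P\,\}.
\]
Her channel to the intended receiver, Bob, is $\h\in\B_b$. Her channel to
the $k$th eavesdropper, or Eve, is $\bG_k\in\B_{e,k}$, $k=1,\ldots,K$. With
unit-variance white Gaussian noise, the worst-case secrecy rate considered
in~\cite{LM} is
\begin{equation}\label{eq:rate}
\min_{k}\ \min_{\h\in\B_b,\ \bG\in\B_{e,k}}
\big[\log(1+\h^H\W\h)-\log\det(\I+\bG^H\W\bG)\big].
\end{equation}

Our only assumption is that \emph{the sets $\B_b\subset\mathbb C^{N_t}$ and
$\B_{e,k}\subset\mathbb C^{N_t\times N_{e,k}}$ are nonempty and compact,
and $\B_b$ is convex}. Perfect CSI is the case where each set is a single
point. The imperfect CSI model of~\cite{LM} is the case
\begin{equation}\label{eq:balls}
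\B_b=\{\h \mid \|\h-\bar\h\|\le\varepsilon_b\},\qquad
\B_{e,k}=\{\bG \mid \|\bG-\bar\bG_k\|_F\le\varepsilon_{e,k}\},
\end{equation}
with positive radii.

Define Bob's worst-case gain and the Eves' worst-case gain by
\[
b(\W)=\min_{\h\in\B_b}\h^H\W\h,\qquad
e(\W)=\max_k\max_{\bG\in\B_{e,k}}\Tr(\bG^H\W\bG).
\]
These are a minimum and a maximum of linear functions that are nonnegative
on $\W\succeq\zero$. Hence $b$ is concave and $e$ is convex, and both are
nonnegative, positively homogeneous, and nondecreasing with respect to
$\preceq$. The rate~\eqref{eq:rate} equals $-\log f(\W)$ for the function
$f$ below, so the SRM problem reads
\begin{equation}\label{eq:SRM}
\gamma^\star=\min_{\W\in\F}f(\W),\qquad
f(\W)=\frac{\max_k\max_{\bG\in\B_{e,k}}\det(\I+\bG^H\W\bG)}{1+b(\W)}.
\end{equation}
Since $f(\zero)=1$, we have $\gamma^\star\le1$. The optimal rate is
positive exactly when $\gamma^\star<1$.

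\subsection{The Trace Relaxation: A Review}

The relaxed SRM problem of~\cite{LM} is
\begin{equation}\label{eq:relax}
\gamma^\star_{relax}=\min_{\W\in\F}\phi(\W),\qquad
\phi(\W)=\frac{1+e(\W)}{1+b(\W)}.
\end{equation}
Compactness of the uncertainty sets makes $f$ and $\phi$ continuous, so
both minima are attained. A matrix $\A\succeq\zero$ with eigenvalues
$\lambda_i$ has $\det(\I+\A)=\prod_i(1+\lambda_i)\ge1+\Tr(\A)$, with
equality if at most one $\lambda_i$ is nonzero. Taking $\A=\bG^H\W\bG$, we
get
\begin{equation}\label{eq:compare}
\phi(\W)\le f(\W)\ \text{ for all }\W\succeq\zero,\qquad
\text{with equality if }{\rm rank}(\W)\le1.
\end{equation}

\section{A Projection Approach to the Secrecy-Rate Maximization Problem}
\label{sec:main}

The first subsection shows that one beam inside a covariance accounts for
all of Bob's worst-case gain. The second deduces the main theorem.

\subsection{Extracting a Beam}

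\begin{Lemma}\label{lem:beam}
Let $\W\succeq\zero$ satisfy $b(\W)>0$. Then there is a rank-one matrix
$\V$ with $\zero\preceq\V\preceq\W$ and $b(\V)=b(\W)$.
\end{Lemma}

{\it Proof:} Let $\x_0$ be the point nearest to the origin in the compact
convex set $\mathcal C=\{\W^{1/2}\h \mid \h\in\B_b\}$, so that
$\|\x_0\|^2=b(\W)$. Put $\bu=\x_0/\|\x_0\|$. For $\x\in\mathcal C$, the
function $t\mapsto\|\x_0+t(\x-\x_0)\|^2$ on $[0,1]$ is smallest at $t=0$.
Its derivative there, $2\,{\rm Re}\{\x_0^H(\x-\x_0)\}$, is thus
nonnegative, which means that
\begin{equation}\label{eq:near}
{\rm Re}\{\bu^H\x\}\ge\|\x_0\|\quad\text{for all }\x\in\mathcal C.
\end{equation}
Set $\V=\W^{1/2}\bu\bu^H\W^{1/2}$. As $\bu\bu^H\preceq\I$, we have
$\V\preceq\W$, and so $b(\V)\le b(\W)$. By~\eqref{eq:near}, every
$\h\in\B_b$ satisfies
\[
\h^H\V\h=|\bu^H\W^{1/2}\h|^2\ge\|\x_0\|^2=b(\W).
\]
Hence $b(\V)=b(\W)$. In particular $\V\ne\zero$, so $\V$ has rank one.
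\hfill$\blacksquare$

\subsection{The Secrecy-Rate Maximization Problem}

The next statement contains Theorems~1 and~2 of~\cite{LM}, as the cases of
single points and of the balls~\eqref{eq:balls}, respectively.

\begin{Theorem}\label{thm:main}
Suppose that $\gamma^\star<1$. Then the SRM problem~\eqref{eq:SRM} and its
relaxation~\eqref{eq:relax} each have exactly one optimal solution, and it
is the same matrix $\W^\star$. Moreover, ${\rm rank}(\W^\star)=1$,
$\Tr(\W^\star)=P$, and $\gamma^\star=\gamma^\star_{relax}$.
\end{Theorem}

{\it Proof:} We treat in turn the rank, the uniqueness, and the return
to~\eqref{eq:SRM}.

{\bf Step 1:} Let $\W$ be any optimal solution of~\eqref{eq:relax}, and
abbreviate $b=b(\W)$ and $e=e(\W)$. By~\eqref{eq:compare},
$\phi(\W)\le\gamma^\star<1$, so $b>e\ge0$. Take $\V$ from
Lemma~\ref{lem:beam} and let $\alpha=P/\Tr(\V)\ge1$. Since $\alpha\V\in\F$,
$b(\V)=b$ and $e(\V)\le e$,
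\[
\frac{1+e}{1+b}=\phi(\W)\le\phi(\alpha\V)\le\frac{1+\alpha e}{1+\alpha b}.
\]
Cross-multiplying gives $(\alpha-1)(b-e)\le0$, so $\alpha=1$. Thus
$\Tr(\V)=P\ge\Tr(\W)$, which together with $\V\preceq\W$ forces $\W=\V$.
Therefore $\W$ has rank one and trace $P$, and consequently $\|\W\|_F=P$.

{\bf Step 2:} The optimal set of~\eqref{eq:relax} is
\[
\big\{\,\W\in\F \;\big|\; 1+e(\W)\le\gamma^\star_{relax}(1+b(\W))\,\big\},
\]
which is convex because $e$ is convex and $b$ is concave. By Step~1 it lies
on the Euclidean sphere $\|\W\|_F=P$. A sphere contains no line segment, so
the set is a single point $\W^\star$.

{\bf Step 3:} Since $\W^\star$ has rank one, \eqref{eq:compare} gives
\[
f(\W^\star)=\phi(\W^\star)<\phi(\W)\le f(\W)
\quad\text{for every }\W\in\F\setminus\{\W^\star\}.
\]
Hence $\W^\star$ is also the only optimal solution of~\eqref{eq:SRM}, and
the two optimal values agree. \hfill$\blacksquare$

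\section{Related Secrecy-Rate Formulations}\label{sec:further}

We now obtain the remaining optimality results of~\cite{LM}, beginning with
the problem on which the original proof was built.

\subsection{The Secrecy-Rate Constrained Problem}

For a target rate $R>0$, the SRC problem and its relaxation are
\begin{equation}\label{eq:SRC}
\min_{\W\succeq\zero}\{\Tr(\W)\mid f(\W)\le2^{-R}\}
\qquad\text{and}\qquad
\min_{\W\succeq\zero}\{\Tr(\W)\mid \phi(\W)\le2^{-R}\}.
\end{equation}
Propositions~1 and~3 and Corollaries~1 and~2 of~\cite{LM} describe their
optimal covariances. All four are covered by the following.

\begin{Prop}\label{prop:SRC}
If either problem in~\eqref{eq:SRC} is feasible, then both have the same
unique optimal solution, and it has rank one.
\end{Prop}

{\it Proof:} By~\eqref{eq:compare}, the relaxed feasible set contains the
original one. It is therefore nonempty, and it is closed and convex. The
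trace has compact sublevel sets on it, and so attains a minimum $p$. Any
minimizer $\W$ has $\phi(\W)<1$, and hence $b(\W)>0$. The matrix
$\V\preceq\W$ of Lemma~\ref{lem:beam} is feasible, since
$\phi(\V)\le\phi(\W)$. Thus $\Tr(\V)\ge\Tr(\W)$, which forces $\W=\V$. The
minimizers therefore form a convex subset of the sphere $\|\W\|_F=p$, so
there is only one. Having rank one, it is feasible for the original problem
by~\eqref{eq:compare}, and it is then the only minimizer there too.
\hfill$\blacksquare$

\subsection{The SDP Formulation}

Following~\cite{LM}, one computes $\W^\star$ by applying the Charnes-Cooper
transformation~\cite{CC} to~\eqref{eq:relax}. This gives the convex problem
\begin{equation}\label{eq:CC}
\begin{array}{rl}
\displaystyle\min_{\Z\succeq\zero,\ \xi\ge0,\ \tau} & \tau\\
{\rm s.t.} & \xi+e(\Z)\le\tau,\quad \xi+b(\Z)\ge1,\quad \Tr(\Z)\le\xi P.
\end{array}
\end{equation}

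\begin{Prop}\label{prop:SDP}
Suppose that $\gamma^\star<1$. Problem~\eqref{eq:CC} attains the optimal
value $\gamma^\star$, and each of its optimal solutions has $\xi>0$ and
$\Z/\xi=\W^\star$. With perfect CSI, or with the balls~\eqref{eq:balls}, it
can be written as an SDP.
\end{Prop}

The derivation is essentially that of~\cite[Propositions~2 and~4]{LM}. For
completeness it is given in the Appendix.

\section{Conclusion and Discussion}\label{sec:conclusion}

We have derived the tightness, uniqueness and rank-one conclusions of Li
and Ma from the nearest-point inequality~\eqref{eq:near} and one rescaling.
The argument is the same for perfect and imperfect CSI, and the spherical
shape of the errors plays no part in it.

Two features of Lemma~\ref{lem:beam} deserve comment. First, if
$\x_0=\W^{1/2}\h_0$ with $\h_0\in\B_b$, then $\V$ is~\eqref{eq:known}
evaluated at the worst channel $\h_0$. For perfect CSI the lemma is
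therefore the known construction of~\cite{Liu}. For imperfect CSI, the
nominal channel cannot be used in place of $\h_0$. Take
$\W={\rm diag}(1,4)$, $\bar\h=[\,2,\,1\,]^T$ and $\varepsilon_b=2$. The
ball excludes the origin, so $b(\W)>0$. But it contains $[\,2,\,-1\,]^T$,
which is orthogonal to $\W\bar\h$, so the beam built from $\bar\h$ has
worst-case gain zero.

Second, the convexity of $\B_b$ cannot simply be dropped. Let $\B_b$ be the
unit sphere of $\mathbb C^2$, and let all the Eves' channels be zero. Then
$b(\W)$ is the smallest eigenvalue of $\W$. The optimal covariance is
$(P/2)\I$, and every beam has worst-case rate zero.

\appendix[Proof of Proposition~\ref{prop:SDP}]

A feasible point of~\eqref{eq:CC} has $\xi>0$, since $\xi=0$ would give
$\Z=\zero$ and violate $\xi+b(\Z)\ge1$. Thus $\Z/\xi\in\F$, and by
homogeneity
\[
\phi(\Z/\xi)=\frac{\xi+e(\Z)}{\xi+b(\Z)}\le\tau.
\]
Conversely, each $\W\in\F$ yields the feasible point $\xi=1/(1+b(\W))$,
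$\Z=\xi\W$, $\tau=\phi(\W)$. The first assertion now follows from
Theorem~\ref{thm:main}.

With perfect CSI, the constraints involving $b$ and $e$ are $K+1$ linear
inequalities. For the balls~\eqref{eq:balls} we use the
$\mathcal S$-procedure~\cite[Appendix~B.2]{BV}, applied to real and
imaginary parts, in the following form. Let $\A$ be Hermitian,
$c\in\mathbb R$ and $\varepsilon>0$. Then $\x^H\A\x+c\ge0$ holds for all
$\|\x-\bar\x\|\le\varepsilon$ if and only if there is a $\lambda\ge0$ with
\[
\begin{bmatrix}
\lambda\I+\A & \A\bar\x\\
\bar\x^H\A & \bar\x^H\A\bar\x+c-\lambda\varepsilon^2
\end{bmatrix}\succeq\zero.
\]
Bob's constraint is the case
$(\A,\bar\x,c,\varepsilon)=(\Z,\ \bar\h,\ \xi-1,\ \varepsilon_b)$. Since
$\Tr(\bG^H\Z\bG)={\rm vec}(\bG)^H(\I\otimes\Z)\,{\rm vec}(\bG)$, the $k$th
Eve's constraint is the case
$(-\I\otimes\Z,\ {\rm vec}(\bar\bG_k),\ \tau-\xi,\ \varepsilon_{e,k})$.
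The resulting $K+1$ matrices are affine in $\Z$, $\xi$, $\tau$ and the
multipliers. Hence~\eqref{eq:CC} becomes an SDP, namely the one
in~\cite[Proposition~4]{LM}. \hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{Wyner}
A.~D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech. J.},
vol.~54, no.~8, 1975.

\bibitem{KW}
A.~Khisti and G.~W. Wornell, ``Secure transmission with multiple antennas:
The MISOME wiretap channel,'' arXiv:0708.4219.

\bibitem{Zhang}
L.~Zhang, R.~Zhang, Y.-C. Liang, Y.~Xin, and S.~Cui, ``On the relationship
between the multi-antenna secrecy communications and cognitive radio
communications,'' \emph{IEEE Trans. Commun.}, vol.~58, no.~6, 2010.

\bibitem{LM}
Q.~Li and W.-K. Ma, ``Optimal and robust transmit designs for MISO channel
secrecy by semidefinite programming,'' \emph{IEEE Trans. Signal Process.},
vol.~59, no.~8, 2011; arXiv:1012.3875.

\bibitem{LM13}
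Q.~Li and W.-K. Ma, ``Spatially selective artificial-noise aided transmit
optimization for MISO multi-Eves secrecy rate maximization,''
arXiv:1303.1915.

\bibitem{Chu}
Z.~Chu, M.~Johnston, and S.~Le~Goff, ``Simultaneous wireless information
power transfer for MISO secrecy channel,'' arXiv:1503.06437.

\bibitem{Khan}
M.~R.~A. Khandaker, K.-K. Wong, Y.~Zhang, and Z.~Zheng,
``Probabilistically robust SWIPT for secrecy MISOME systems,''
arXiv:1608.08576.

\bibitem{LP}
J.~Li and A.~P. Petropulu, ``Explicit solution of worst-case secrecy rate
for MISO wiretap channels with spherical uncertainty,'' arXiv:1108.0100.

\bibitem{Liu}
X.~Liu, T.~Huang, N.~Shlezinger, Y.~Liu, J.~Zhou, and Y.~C. Eldar, ``Joint
transmit beamforming for multiuser MIMO communications and MIMO radar,''
\emph{IEEE Trans. Signal Process.}, vol.~68, 2020; arXiv:1912.03420.

\bibitem{Hua}
H.~Hua, J.~Xu, and T.~X. Han, ``Optimal transmit beamforming for
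integrated sensing and communication,'' arXiv:2104.11871.

\bibitem{Dong}
X.~Dong, R.~Yang, S.~Yang, W.~Mei, L.~Zhu, Y.~Xiu, and Z.~Zhang,
``Flexible cylindrical array-aided secure wireless communications,''
arXiv:2604.09128.

\bibitem{Poor}
H.~V. Poor, ``Robust matched filters,'' \emph{IEEE Trans. Inf. Theory},
vol.~29, no.~5, 1983.

\bibitem{VP}
S.~Verd\'u and H.~V. Poor, ``On minimax robustness: A general approach and
applications,'' \emph{IEEE Trans. Inf. Theory}, vol.~30, no.~2, 1984.

\bibitem{KB}
S.-J. Kim and S.~Boyd, ``A minimax theorem with applications to machine
learning, signal processing, and finance,'' \emph{SIAM J. Optim.},
vol.~19, no.~3, pp.~1344--1367, 2008.

\bibitem{WES}
A.~Wiesel, Y.~C. Eldar, and S.~Shamai (Shitz), ``Optimization of the MIMO
compound capacity,'' \emph{IEEE Trans. Wireless Commun.}, vol.~6, no.~3,
pp.~1094--1101, 2007.

\bibitem{CC}
A.~Charnes and W.~W. Cooper, ``Programming with linear fractional
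functionals,'' \emph{Naval Res. Logist. Quart.}, vol.~9, pp.~181--186,
1962.

\bibitem{BV}
S.~Boyd and L.~Vandenberghe, \emph{Convex Optimization}. Cambridge
University Press, 2004.

\end{thebibliography}

\end{document}
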